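\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\pr}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\Hin}{\mathcal H_{\mathrm{in}}}
\allowdisplaybreaks

\begin{document}
\title[Large data for VPFP]{Global regularity, relaxation, and eventual Landau damping for large data in the one-dimensional Vlasov--Poisson equation with weak nonlinear Fokker--Planck collisions}
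\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Vlasov--Poisson equation on $\T\times\R$ with the nonlinear Fokker--Planck operator that conserves mass, momentum and energy, and whose collision rate is $\nu$ times the local density. We prove that every positive Schwartz datum, of any size, generates a global smooth solution once $\nu$ is small enough. The solution is bounded uniformly in $t$ and $\nu$, and its entropy relative to the Maxwellian decays like $e^{-c\nu t}$. The constants depend on the normalized datum only through its supremum. Landau damping and enhanced dissipation hold after a transient of length $O(\nu^{-1}\log\nu^{-1})$. Thus, in one dimension, the size and regularity thresholds of the perturbative theory concern only the transient, and the basin of attraction of the Maxwellian exhausts all such data as $\nu\to0$.
\end{abstract}
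\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
We study electrons that move on a circle $\T=\R/\ell\mathbb Z$ in a fixed neutralizing background and collide with one another. Their distribution $F(t,x,v)$, $v\in\R$, solves the Vlasov--Poisson--Fokker--Planck (VPFP) system
\begin{equation}\label{VPFP}
\begin{cases}
\pr_tF+v\pr_xF+E\pr_vF=\nu\rho\,\pr_v\big(\theta\pr_vF+(v-u)F\big),\\[1mm]
\pr_xE=\rho-1,\qquad \int E\,dx=0,\\[1mm]
\rho=\int F\,dv,\quad \rho u=\int vF\,dv,\quad \rho\theta=\int(v-u)^2F\,dv,\\[1mm]
F(0)=\Fin .
\end{cases}
\end{equation}
The period $\ell>0$ is arbitrary and fixed, $dx$ is normalized to have total mass one, and $0<\nu\le1$. The collision operator is Dougherty's conservative version \cite{Dou} of the Lenard--Bernstein operator \cite{LB}. Like the Landau operator, it is diffusive and homogeneous of degree two in $F$, and it vanishes on all local Maxwellians.

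Mass, momentum and energy are conserved. After a Galilean boost and a change of units, which modifies $\ell$ and $\nu$ by fixed factors, we may and always do assume that
\begin{equation}\label{norm}
\iint F\,dxdv=1,\qquad \iint vF\,dxdv=0,\qquad \iint v^2F\,dxdv+\int E^2dx=1 .
\end{equation}
The equilibrium with these invariants is $\mu(v)=(2\pi)^{-1/2}e^{-v^2/2}$. The relative entropy
\begin{equation}\label{defH}
\cH(t)=\iint F\log\frac F\mu\,dxdv+\frac12\int E^2dx=\iint F\log F\,dxdv+\frac{1+\log2\pi}2
\end{equation}
is nonnegative and nonincreasing. We write $\Hin=\cH(0)$.

Collisions in hot plasmas are weak, so the regime of interest is $\nu\ll1$. Two linear effects then act near $\mu$. One is \textbf{Landau damping (L.D.)}, the decay of the field by phase mixing. For $\nu=0$ it persists for small perturbations of high Gevrey regularity \cite{MV,BMM}. The other is \textbf{enhanced dissipation (E.D.)}, the decay of the $x$-dependent part of $F$ on the time scale $\nu^{-1/3}$. For \eqref{VPFP} in any dimension, Bedrossian \cite{B} proved stability, L.D. and E.D. for Sobolev perturbations of size $c\nu^{1/3}$. Bedrossian, Zhao and Zi \cite{BZZ}, whose paper is our starting point, traded size for regularity. They allow Gevrey-$1/s$ perturbations of size $c\nu^\gamma$ when $s>\frac{1-3\gamma}{3-3\gamma}$. Results of this kind are also known for the linear Fokker--Planck operator \cite{Luo1} and for the Landau operator \cite{CLN,BZZ2}. For those two operators, perturbations above the thresholds can undergo strong transient growth \cite{Luo2,ZZ1,ZZ2}.

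In all of these stability theorems, global existence and the return to equilibrium are proved together with the damping. This leaves open a more basic question.

\smallskip
{\it What happens above the threshold? Does a weakly collisional plasma stay regular and return to the Maxwellian from an arbitrary initial state, and how long does this take?}
\smallskip

For the linear operator $\nu\pr_v(\pr_vF+vF)$, which describes a heat bath, there is a classical large data theory \cite{Deg,Bou,BD}. It relies on the bound $\|F(t)\|_\infty\le e^{\nu t}\|\Fin\|_\infty$. The field-free model with operator $\rho\,\pr_v(\pr_vF+vF)$ is globally well posed \cite{IM,AZ}, because multiples of $\mu$ are barriers. Neither property is available for \eqref{VPFP}. For field-free versions of the conservative equation, large weak solutions are constructed in \cite{CHY,CS} and weakly inhomogeneous solutions in \cite{Song}. The method of Desvillettes and Villani \cite{DV} gives rates of relaxation far from equilibrium, but it assumes smoothness and lower bounds uniformly in time. In one space dimension, large solutions of the cutoff Boltzmann equation have been controlled by the interaction functional of Bony \cite{Bony,Cer}; see \cite{Wyn} and Zhu's recent pointwise bounds for hard spheres \cite{Zhu}. To our knowledge, global regularity for general large data has not been known for \eqref{VPFP} in any dimension.

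\subsection{Main result}
Let $\cS$ be the Schwartz class on $\T\times\R$, with the norms
\[
\|f\|_{(N)}=\sum_{a+b\le N}\|\jap v^N\pr_x^a\pr_v^bf\|_\infty,\qquad \jap v=(1+v^2)^{1/2}.
\]
A \emph{solution} on an interval $I$ is a positive $F\in C^\infty(I;\cS)$ satisfying \eqref{VPFP} and \eqref{norm}.

\begin{theorem}\label{main1}
For every $A\ge1$ there are $\kappa,c,M>0$, depending only on $A$ and $\ell$, with the following property. Let $\Fin\in\cS$ satisfy \eqref{norm} and $0<\Fin\le A$, and let $0<\nu\le1$ satisfy
\begin{equation}\label{hyp}
\nu\,\Hin\le\kappa .
\end{equation}
Then \eqref{VPFP} has a unique solution on $[0,\infty)$, and the following hold.

\noindent(1) Uniform bound: $F(t,x,v)\le M$ for all $(t,x,v)$.

\noindent(2) Relaxation: $\cH(t)\le3e^{-c\nu t}\Hin$ for all $t\ge0$.

\noindent(3) Convergence in $\cS$: for each $N$,
\[
\|F(t)-\mu\|_{(N)}\le C_N\nu^{-C_N}e^{-c\nu t/4}\qquad\text{for }t\ge C_N\nu^{-1}\log(2/\nu).
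\]
Here $C_N$ depends only on $N,A,\ell$ and a bound for $\|\jap v^k\Fin\|_\infty$, with $k=k(N,\ell)$.
\end{theorem}

\begin{rem}
By \eqref{defH}, $\Hin\le2+\log A$. Hence \eqref{hyp} holds for \emph{all} data bounded by $A$ as soon as $\nu\le\kappa/(2+\log A)$. This includes large waves with trapped particles and two-stream unstable beams. The condition also holds for all $\nu\in(0,1]$ if $\Hin\le\kappa$. No constant depends on any derivative of $\Fin$, or on a lower bound for $\Fin$. Table \ref{tab} compares the results for \eqref{VPFP}.
\end{rem}

\begin{table}[ht]
\centering\small
\caption{Data known to be attracted to $\mu$ for small $\nu$}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
Reference&Dimension&Norm&Size of $\Fin-\mu$&L.D. and E.D.\\ \hline
\cite{B}&any&Sobolev&$c\nu^{1/3}$&from $t=0$\\ \hline
\cite{BZZ}&any&Gevrey&$c\nu^\gamma$, $0\le\gamma\le\frac13$&from $t=0$\\ \hline
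this paper&one&$L^\infty$&arbitrary&after a transient\\ \hline
\end{tabular}
\end{table}

\begin{rem}
The rate in (2) is optimal up to the value of $c$. Solutions independent of $x$ solve the linear Fokker--Planck equation. If their third moment is nonzero, their $L^1$ distance to $\mu$ is at least a constant times $e^{-3\nu t}$.
\end{rem}

Part (3) brings every solution below the threshold of \cite{B}, and this gives our second result. Put $P_0F=\int F\,dx$ and $P_{\ne}F=F-P_0F$.

\begin{theorem}\label{main2}
Let $\ell=2\pi$ and $N\ge1$, and let $\Fin\in\cS$ be any positive function satisfying \eqref{norm}. There are $\nu_0,C,\delta_1>0$ such that for $0<\nu<\nu_0$, $T_\nu=C\nu^{-1}\log(2/\nu)$ and $t\ge0$,
\begin{gather*}
\|P_{\ne}F(T_\nu+t)\|_{L^2}\le\nu^Ne^{-\delta_1\nu^{1/3}t},\qquad
\|P_0F(T_\nu+t)-\mu\|_{L^2}\le\nu^Ne^{-\nu t},\\
\|\rho(T_\nu+t)-1\|_\infty+\|E(T_\nu+t)\|_\infty\le\nu^N\jap t^{-N}e^{-\delta_1\nu^{1/3}t}.
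\end{gather*}
\end{theorem}

\subsection{Main ideas}
The maximum principle gives only
\[
\frac d{dt}\|F\|_\infty\le\nu\|\rho\|_\infty\|F\|_\infty ,
\]
and the danger is the formation of a cold dense clump. The conservation laws are supercritical for such clumps. Without the field, the equation is invariant under $F\mapsto abF(at,abx,bv)$, and for $a=b\to\infty$ the mass, energy and entropy of the rescaled function all tend to zero. Smallness of $\nu$ does not make the problem perturbative, since the solution must be followed for many collision times $1/\nu$. Moreover, little is known about large solutions of the Vlasov--Poisson equation over such times. We therefore work mainly with integrals of functions of $F$, which the Vlasov flow conserves.

\subsubsection{Collisions create fast particles}
We show that a logarithmic function of $F$, of the kind used by Nash and Moser, has a large integral after a short fraction of a collision time. This means that $F$ is bounded below on a set of large area, so some particles are too fast to be stopped by the field. In one dimension they must cross the path of every other particle. A two-sided form of Bony's identity turns this into a lower bound for the diffusion coefficient $\rho\theta$, on average along any upper level set of $F$.

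\subsubsection{Fast particles heat cold clumps}
Suppose that $F\approx M$ on a set of area $\sigma$. Bony's identity also shows that its velocity sections have length at most $C\sigma^{1/3}$ on average. The clump then contracts by its own friction at the rate $\nu M\sigma^{1/3}$, while fast particles diffuse it at the rate $\nu\sigma^{-2/3}$. The ratio of the two rates is $M\sigma$, the mass of the clump, and the entropy bounds this by $C/\log M$. Time averaging thus makes the problem critical, with a logarithm to spare. We use this in finitely many De Giorgi steps, in which the averaging errors are $O(\nu)$. A second iteration, valid for all $\nu\le1$, then gives the pointwise bound.

\subsubsection{Relaxation without moment or lower bounds}
The second iteration needs decay in time. We prove that $\int_t^{t+1}\cD\ge c\cH(t)$ for bounded solutions, where $\nu\cD$ is the entropy dissipation. The obstacle is that $\cD$ degenerates in vacuum regions, where a small mass could hold a large energy. We exclude this by a bilinear estimate in the spirit of compensated compactness \cite{Tar}. Obtaining time-integrated coercivity by contradiction is a method introduced near equilibrium by Guo \cite{Guo}.

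\subsubsection{Further discussion}
We do not treat large $\nu\Hin$, where collisions are too fast for the averaging. Nor do we treat higher dimensions, where fast particles can miss a small clump. The constants $c$ and $\kappa$ come from a compactness argument and are not explicit.

\section{The working system}
Throughout, $F$ is a solution with $F\le M$, where $M\ge1$. Unless stated otherwise, $C$ may depend on $M$, $\ell$ and fixed test functions, but not on $\nu$ or on the time interval. Note that $\cH\le2+\log M$.

\subsection{Moments and entropy}
Put $\sT=\pr_t+v\pr_x$ and $f[\varphi]=\int f\varphi\,dv$, and let
\begin{gather*}
j=F[v],\qquad\Pi=F[v^2],\qquad P=\rho\theta=\Pi-j^2/\rho,\\
J=PF_v+(\rho v-j)F,\qquad G=\nu J-EF .
\end{gather*}
The equation reads $\sT F=\pr_vG$, or $\cL F=0$ with
\[
\cL f=\sT f+Ef_v-\nu\big(Pf_{vv}+(\rho v-j)f_v+\rho f\big).
\]
It implies $\pr_tE=-j$ and $\pr_tj+\pr_x\Pi=\rho E$. By \eqref{norm}, $\int\Pi\,dx\le1$ and $\int|j|\,dx\le1$, and both $|E|$ and the oscillation of $E$ are at most $\ell$. Comparison with the indicator of an interval gives
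\begin{equation}\label{bath}
\int(v-v_0)^2b\,dv\ge\frac1{12}\Big(\int b\,dv\Big)^3\qquad\text{for }0\le b\le1,\ v_0\in\R .
\end{equation}
In particular $\rho^3\le12M^2P$ and $\int\rho^3dx\le C$. Since $\int\rho E^2=\int E^2$, we have $\frac d{dt}\int jE=\int(\rho P-\Pi+E^2)$. Hence, for every time interval $I$,
\begin{equation}\label{rhoP}
\int_I\!\int\rho P\,dxdt\le|I|+2\ell .
\end{equation}

If $\beta\in W^{2,\infty}(0,M)$, $\beta(0)=0$ and $b=\beta(F)$, the chain rule gives
\begin{equation}\label{ren}
\sT b=-Eb_v+\nu\Big(Pb_{vv}+\pr_v\big((\rho v-j)b\big)+\rho(F\beta'-\beta)-P\beta''F_v^2\Big).
\end{equation}
Take $\beta(F)=(F+\eps)\log(F+\eps)-\eps\log\eps$ and let $\eps\to0$. This gives $\cH(t_2)+\nu\int_{t_1}^{t_2}\cD\,dt=\cH(t_1)$, where
\begin{equation}\label{defD}
\cD=\int D\,dx,\qquad D=P\int\frac{F_v^2}F\,dv-\rho^2=\int\frac{J^2}{PF}\,dv .
\end{equation}
Let $\cM$ be the local Maxwellian with parameters $(\rho,u,\theta)$. The Cauchy--Schwarz, Pinsker and Gaussian logarithmic Sobolev inequalities give, at each $(t,x)$,
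\begin{equation}\label{LSI}
\int|J|\,dv\le(\rho PD)^{1/2},\qquad \|F-\cM\|_{L^1_v}^2\le2\rho\int F\log\frac F\cM\,dv\le D .
\end{equation}
Finally let $h=F-\mu$ and $e(t,x)=\int\big(F\log(F/\mu)-F+\mu\big)dv$, so that $\cH=\int(e+\frac12E^2)\,dx$. Since $F\le M$, we have $e\le C(1+\Pi)$.

\begin{lem}\label{lem-e}
We have $|\{F(t)>1\}|\le8\cH(t)$ and
\[
\int h^2dv\le4Me,\qquad\int\jap v^2|h|\,dv\le C(\sqrt e+e),\qquad\int|h|\,dv\le C\sqrt e .
\]
\end{lem}
\begin{proof}
The integrand of $e$ dominates $(\sqrt F-\sqrt\mu)^2$, which gives the first two claims. It equals $\mu\Upsilon(h/\mu)$ with $\Upsilon(s)=(1+s)\log(1+s)-s\ge\Upsilon(|s|)$. Young's inequality gives $p|s|\le\Upsilon(s)+\exp(p)-1-p$ for $p\ge0$. Taking $p=\lambda\jap v^2/4$ with $0<\lambda\le1$ yields $\int\jap v^2|h|\le C(e/\lambda+\lambda)$, and we choose $\lambda=\min(1,\sqrt e)$. The last claim follows from this when $e\le1$, and from $\rho^3\le C\Pi\le Ce$ when $e\ge1$.
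\end{proof}

\subsection{The interaction functional}
For $0<r\le\ell$ let $\phi_r=\frac\ell r\one_{|x|<r/2}$, and let $S_r$ be the odd function on $\T$ with $\pr_x(S_r*z)=z-\phi_r*z$. It is supported in $|x|\le r/2$ and $|S_r|\le\ell/2$. Note that $\phi_\ell*z=\int z\,dx$. We always write $w=v-v_*$. Given a kernel $\chi(v,v_*)$, define the functional of Bony type
\[
B(a,b)=\iiiint S_r(x-y)\chi(v,v_*)\,a(x,v)\,b(y,v_*)\,dxdydvdv_* .
\]
Integration by parts in $x$ and $y$ gives
\begin{equation}\label{Bony}
\frac d{dt}B(a,b)=B(\sT a,b)+B(a,\sT b)+\iiint w\chi\;a(x,v)\,(b-\phi_r*b)(x,v_*)\,dxdvdv_* .
\end{equation}
Most of our kernels are built from
\[
\chi_\delta(w)=\frac w{\delta^2+w^2},\qquad w\chi_\delta=1-\omega_\delta,\qquad\omega_\delta(w)=\frac{\delta^2}{\delta^2+w^2}.
\]
We have $\int\omega_\delta\,dw=\pi\delta$, $|\chi_\delta'|\le(\delta^2+w^2)^{-1}$, and $|\chi_\delta^{(i)}|\le C(\delta^2+w^2)^{-(1+i)/2}$ for $i\le2$.

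\section{Proof of the main theorems}
We state the main steps here and prove them in the following sections. For a solution on $[0,T]$, put $I_n=[n,n+1]\cap[0,T]$ for integers $0\le n\le T$.

\begin{prop}\label{prop-H}
There is $c=c(M,\ell)\in(0,1)$ such that every solution on $[0,T]$ with $F\le M$ satisfies $\cH(t)\le3e^{-c\nu t}\Hin$.
\end{prop}

\begin{prop}\label{prop-DG}
There is $c_1=c_1(M,\ell)>0$ with the following property. If $1\le k\le M$, $\Fin\le k$, $F\le M$ on $[0,T]$, and
\[
\Lambda:=\nu\sum_n\sup_{t\in I_n}|\{F(t)>k\}|^{1/24}\le c_1,
\]
then $F\le k+1$ on $[0,T]$.
\end{prop}

\begin{prop}\label{prop-top}
For each $A\ge1$ there is $M=M(A,\ell)\ge16A$ with the following property. For every $\eta>0$ there is $\nu_1(A,\ell,\eta)>0$ such that, if $\nu\le\nu_1$, $\Fin\le A$ and $F\le M$ on $[0,T]$, then $|\{F(t)>M/4\}|\le\eta$ for all $t\in[0,T]$.
\end{prop}

\begin{prop}\label{prop-mom}
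If $F\le M$ on $[0,T]$ and $k\ge6$, then
\[
\|\jap v^kF(t)\|_\infty\le C(k,M,\ell)\big(\|\jap v^k\Fin\|_\infty+\nu^{-k}\big)\qquad\text{on }[0,T].
\]
\end{prop}

\begin{prop}\label{prop-reg}
(a) If $\rho,j,P$ are bounded on $[0,T)$ with $T<\infty$, then $F$ has a positive lower bound on $[0,T)\times\T\times[-R,R]$ for every $R$.

(b) There is $C_0=C_0(\ell)$ with the following property. Let $\cK\ge100/\nu$. If $\jap v^6|h|\le\cK$ on $[t_0-1,t_0]$ and $\cH(t_0-1)\le\cK^{-C_0}$, then $\frac12\le\rho(t_0),P(t_0)\le2$.

(c) Let $K^{-1}\le\rho,P\le K$ on $[t_0-s_0,t_0]$. For each $N$ there are $k$ and $C$, depending only on $N,K,s_0,\ell$, such that
\begin{equation}\label{smooth}
\|F(t_0)\|_{(N)}\le C\Big(\nu^{-1}+\sup_{[t_0-s_0,t_0]}\|\jap v^kF\|_\infty\Big)^C .
\end{equation}
\end{prop}

\subsection{Bootstrap}
Fix $M$ as in Proposition \ref{prop-top}. Let $F$ be the maximal solution on $[0,T^*)$ given by Lemma \ref{lem-loc}. Assume that $F\le M$ on $[0,T]$, and let $\eta=\sup_{[0,T]}|\{F>M/4\}|\le1$. By Lemma \ref{lem-e} and Proposition \ref{prop-H}, the quantity $\Lambda$ for $k=M/4$ satisfies
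\[
\Lambda\le\nu\sum_{n\ge0}\big(24\,\eta\,\Hin e^{-c\nu n}\big)^{1/48}\le C(\eta\,\Hin)^{1/48}.
\]
By \eqref{hyp}, either $\Hin\le\sqrt\kappa$ or $\nu\le\sqrt\kappa$. In the second case Proposition \ref{prop-top} makes $\eta$ arbitrarily small when $\kappa$ is small, while $\Hin\le2+\log A$. So we can fix $\kappa(A,\ell)$ such that $\Lambda\le c_1$ in both cases. Proposition \ref{prop-DG} then gives $F\le M/4+1\le M/2$ on $[0,T]$. By continuity, $F\le M/2$ on $[0,T^*)$.

\subsection{Proof of Theorem \ref{main1}}
By Proposition \ref{prop-mom}, each $\jap v^kF$ is bounded on $[0,T^*)$. Suppose that $T^*<\infty$. By Proposition \ref{prop-reg}(a), $\rho$ and $P$ lie between positive constants. By (c), all the norms $\|F(t)\|_{(N)}$ stay bounded as $t\to T^*$. The equation then shows that $F(t)$ has a limit in $\cS$, which is positive by (a). Lemma \ref{lem-loc} extends the solution, a contradiction. So $T^*=\infty$, and (1) and (2) hold.

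We may take $\cK=C\nu^{-6}$ in (b) at all times, with $C$ depending also on $\|\jap v^6\Fin\|_\infty$. By (2), it follows that $\frac12\le\rho,P\le2$ for $t\ge C\nu^{-1}\log(2/\nu)$. One unit of time later, (c) and Proposition \ref{prop-mom} give $\|h(t)\|_{(N')}\le C_{N'}\nu^{-C_{N'}}$ for each $N'$. For $N'$ large depending on $N$, we have $\|h\|_{(N)}\le C\|h\|_{L^2}^{1/2}\|h\|_{(N')}^{1/2}$. Since $\|h\|_{L^2}^2\le4M\cH$, this proves (3).\qed

\subsection{Proof of Theorem \ref{main2}}
We use \cite[Theorem 1]{B} in the following form. Let $\ell=2\pi$. For each $N$ there are $N'$ and $\nu_0,c_0,C,\delta_1>0$ such that, if $\nu<\nu_0$, \eqref{norm} holds and $\eps=\|F(0)-\mu\|_{(N')}<c_0\nu^{1/3}$, then
\[
\|P_{\ne}F(t)\|_{L^2}+\jap t^N\|\rho(t)-1\|_\infty\le C\eps e^{-\delta_1\nu^{1/3}t},\qquad\|P_0F(t)-\mu\|_{L^2}\le C\eps e^{-\nu t}.
\]
For small $\nu$, Theorem \ref{main1}(3) gives $\|F(T_\nu)-\mu\|_{(N')}\le\nu^{N+1}$ if the constant in $T_\nu$ is large. Apply the quoted theorem from time $T_\nu$, use $\|E\|_\infty\le\ell\|\rho-1\|_\infty$, and decrease $\nu_0$.\qed

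\section{Entropy estimates}
In this section we prove Proposition \ref{prop-H}. It is enough to find $c\in(0,1)$ such that
\begin{equation}\label{coer}
\int_0^1\cD\,dt\ge c\,\cH(0)
\end{equation}
for all $\nu\in(0,1]$ and all solutions on $[0,1]$ with $F\le M$. Indeed, this gives $\cH(t)\le(1-c\nu)^{\lfloor t\rfloor}\Hin$.

Suppose that \eqref{coer} fails. Then there are solutions $F_n\le M$, with parameters $\nu_n$, such that $\eps_n^2=\cH_n(0)>0$ and $\int_0^1\cD_n=o(\eps_n^2)$. We pass to subsequences freely, and assume that $\eps_n\to\eps_\infty\ge0$. We drop the index $n$ and put $Q=[0,1]\times\T$. By \eqref{rhoP}, \eqref{LSI} and Lemma \ref{lem-e},
\begin{equation}\label{seq}
\|J\|_{L^1(Q\times\R)}=o(\eps),\qquad\sup_t\Big(\|h\|_{L^2_xL^1_v}+\|\jap v^2h\|_{L^1}+\|E\|_\infty\Big)\le C\eps .
\end{equation}
Moreover $\int_0^1\cH\,dt=(1-o(1))\eps^2$. We reach a contradiction by proving that $\int_0^1\cH\,dt=o(\eps^2)$.

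\subsection{A bilinear estimate}
Say that a smooth function $\varphi(v)$ has order $p$ if $|\varphi|+\jap v|\varphi'|\le C\jap v^p$.

\begin{lem}\label{lem-bil}
If $\varphi$ has order $p\in\{0,1\}$ and $\psi$ has order $2-p$, then
\[
\lim_{r\to0}\limsup_{n\to\infty}\eps^{-2}\Big|\int_Qh[\varphi]\big(h[\psi]-\phi_r*h[\psi]\big)\Big|=0 .
\]
\end{lem}
\begin{proof}
Use \eqref{Bony} with $a=b=h$ and $\chi=\varphi(v)\psi(v_*)\chi_\delta(w)$, where $\delta\le1$. The inequality $\jap v\le2\jap{v_*}\jap w$ and its mirror image give
\[
|\chi|\le C_\delta(\jap v^2+\jap{v_*}^2),\qquad|\pr_v\chi|\le C_\delta\jap{v_*}^2,\qquad|\pr_{v_*}\chi|\le C_\delta\jap v^2 .
\]
Since $\|S_r\|_{L^2}\le Cr^{1/2}$, \eqref{seq} gives $|B(h,h)|\le C_\delta r^{1/2}\eps^2$. Since $\sT h=\pr_vG$,
\[
|B(\sT h,h)|+|B(h,\sT h)|\le C_\delta\,\eps\big(\|J(t)\|_{L^1}+r^{1/2}\|E\rho\|_{L^2}\big).
\]
The time integral of the right side is at most $C_\delta r^{1/2}\eps^2+o(\eps^2)$. It remains to replace $w\chi=\varphi(v)\psi(v_*)(1-\omega_\delta)$ by $\varphi(v)\psi(v_*)$. Using $|h|\le M$ or the $L^2_v$ bound of Lemma \ref{lem-e}, we find
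\[
\int\omega_\delta(w)|h(y,v_*)|\,dv_*\le C\delta^{1/2}\min\big(1,\sqrt{e(y)}\big).
\]
By the same lemma and symmetry, it follows that
\[
\iint(\jap v^2+\jap{v_*}^2)\,\omega_\delta(w)\,|h(x,v)h(y,v_*)|\,dvdv_*\le C\delta^{1/2}\big(e(x)+e(y)\big).
\]
So the replacement costs at most $C\delta^{1/2}\eps^2$. Let $n\to\infty$, then $r\to0$, then $\delta\to0$.
\end{proof}

\begin{lem}\label{lem-comp}
(i) If $\varphi$ has order $1$, then $h[\varphi]/\eps$ is precompact in $L^2(Q)$.

(ii) If $\varphi$ has order $0$ and $h[\varphi]/\eps$ tends to a constant in $L^2(Q)$, then $\int_Qh[\varphi]h[v^2]=o(\eps^2)$.
\end{lem}
\begin{proof}
(i) The Fourier coefficients of $\phi_r$ are real, are at most one, and tend to zero. So Lemma \ref{lem-bil} with $\psi=\varphi$ shows that the high $x$-frequencies of $h[\varphi]/\eps$ are uniformly small in $L^2(Q)$. Each single Fourier coefficient is bounded in $W^{1,1}(0,1)$, by \eqref{seq} and $\pr_th[\varphi]=-\pr_xh[v\varphi]-G[\varphi']$.

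(ii) For fixed $r$, $\phi_r*h[\varphi]/\eps$ tends to the same constant in $L^2_tL^\infty_x$. Also $h[v^2]/\eps$ is bounded in $L^\infty_tL^1_x$, and $\int h[v^2]dx=-\int E^2dx$. Lemma \ref{lem-bil} therefore gives
\[
\Big|\int_Qh[\varphi]h[v^2]\Big|\le o(\eps^2)+C\eps\int_QE^2 .
\]
The last term is $O(\eps^3)$, which suffices if $\eps_\infty=0$. If $\eps_\infty>0$, it tends to zero because $E\to0$ in $L^2(Q)$. This is proved in \eqref{limit} below, using only (i).
\end{proof}

Fix an odd $\Phi\in C_c^\infty(\R)$ with $v\Phi\ge0$ and $\mu[v\Phi]=\mu[\Phi']=1$. Testing $J$ against $\Phi$ gives
\begin{equation}\label{Phi}
\Pi\,F[\Phi']=\rho F[v\Phi]-jF[\Phi]+j^2\frac{F[\Phi']}\rho-J[\Phi].
\end{equation}
Here $F[v\Phi]$, $F[\Phi]$ and $F[\Phi']/\rho$ are bounded, and $|J[\Phi]|\le C(\Pi D)^{1/2}$ by \eqref{defD}. Our next goal is
\begin{equation}\label{goal}
\int_Q\mathsf N^2=o(\eps^2),\qquad\text{where }\mathsf N=|h[1]|+|h[v]|+|h[\Phi']|+|h[v\Phi]| .
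\end{equation}

\subsection{The case $\eps_\infty=0$}
Let $p=h[1]+h[v]v+\frac12h[v^2-1](v^2-1)$. Where $e$ is below a small constant, $(\rho,j,\Pi)=(1,0,1)+O(\sqrt e)$, and Taylor's formula gives $\|\cM-\mu-\mu p\|_{L^1_v}\le Ce$. Elsewhere $\|h\|_{L^1_v}+\|\mu p\|_{L^1_v}\le Ce$. By \eqref{LSI}, $\|h-\mu p\|_{L^1_v}\le\sqrt D+Ce$ everywhere, and so
\[
\|h-\mu p\|_{L^1(Q\times\R)}=o(\eps).
\]
The three coefficients of $p/\eps$ are bounded in $L^1(Q)$. They converge in distributions to $p_0,p_1,p_2$, which have zero mean in $x$ by \eqref{norm} and \eqref{seq}. Also $G/\eps\to-\widetilde E\mu$, where $\pr_x\widetilde E=p_0$. Hence
\[
\sT\big(p_0+p_1v+p_2(v^2-1)\big)=v\widetilde E .
\]
The coefficient of $v^3$ gives $p_2=0$, and that of $v^2$ then gives $p_1=0$. The coefficient of $v$ gives $\pr_x^2p_0=p_0$, so $p_0=0$. The four moments in $\mathsf N/\eps$ thus tend to zero in distributions. Lemma \ref{lem-comp}(i) gives \eqref{goal}.

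\subsection{The case $\eps_\infty>0$}
Let $\bar F$ be the weak-$*$ limit of $F$, and mark its moments and its field with a bar. By Lemma \ref{lem-comp}(i) and the energy bound, $F[\varphi]\to\bar F[\varphi]$ in $L^2(Q)$ for $\varphi$ of order $1$. In particular $E\to\bar E$ in $L^2(Q)$. So $\bar F$ has mass one and momentum zero, and $\sT\bar F+\bar E\pr_v\bar F=0$.

Along a subsequence, for a.e. $(t,x)$, we have $D\to0$ and $F(t,x,\cdot)\to\bar F(t,x,\cdot)$ narrowly. By \eqref{LSI}, the bounded function $\bar F(t,x,\cdot)$ is then a narrow limit of Gaussians. Therefore it is either zero, in which case we set $\bar\theta=0$, or of the form $a\exp(-(v-\bar u)^2/2\bar\theta)$ with $\bar\theta>0$ and $0<a\le M$.

We identify $\bar F$ from its low level sets. Since $\bar E\in L^\infty_tW^{1,3}_x$, the solution $\bar F$ is renormalized \cite{DL}. Hence, for each $V>0$, the same transport equation is solved by the indicator of
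\[
\Gamma_V=\{\bar F>e^{-V^2/2}\}=\{(v-\bar u)^2<\bar\theta(V^2+2\log a)\}.
\]
The area of its time slices is finite, and hence independent of $t$.

First put $v=V\xi$, divide the equation by $V$, and let $V\to\infty$. The indicator tends to $\one_{\xi^2<\bar\theta}$ a.e., so $\xi\pr_x\one_{\xi^2<\bar\theta}=0$. Thus $\bar\theta$ depends only on $t$, and it is positive because the mass is one. The area of a slice divided by $V$ tends to $2\bar\theta(t)^{1/2}$, so $\bar\theta$ is constant.

Next put $v=V\bar\theta^{1/2}+\xi$. Now the indicator tends to $\one_{\xi<\bar u}$, and we get $\pr_x\one_{\xi<\bar u}=0$. Thus $\bar u$ depends only on $t$, and it vanishes because the momentum does.

The momentum equation now reads $\bar\theta\pr_x\bar\rho=\bar\rho\bar E$. Multiplying by $\bar E$ gives $-\bar\theta\int(\bar\rho-1)^2=\int\bar\rho\bar E^2$. We conclude that
\begin{equation}\label{limit}
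\bar E=0,\qquad\bar F=(2\pi\bar\theta)^{-1/2}e^{-v^2/2\bar\theta}.
\end{equation}

It remains to show that no energy is lost in the limit. Integrate \eqref{Phi} over $Q$. The right side tends to $\bar F[v\Phi]=\bar\theta\bar F[\Phi']>0$. The left side is $\int_Q(1+h[v^2])(1+h[\Phi'])$. It tends to $\bar F[\Phi']$, by Lemma \ref{lem-comp}(ii) and $\int_Qh[v^2]=-\int_QE^2\to0$. Hence $\bar\theta=1$ and $\bar F=\mu$, which proves \eqref{goal}.

\subsection{Conclusion}
Let $X=h[v^2]=\Pi-1\ge-1$. From \eqref{Phi},
\[
|X+Xh[\Phi']|\le C\big(\mathsf N+j^2+\sqrt{(1+X)D}\big).
\]
If $X\ge K$ with $K$ a large constant, Young's inequality gives $X/2\le C(\mathsf N^2+D)-Xh[\Phi']$. If $X\le K$, then $j$ is bounded, so $|X|\le C(\mathsf N+\sqrt D)$. In both cases
\begin{equation}\label{X}
\tfrac12\min(|X|,X^2)\le C(\mathsf N^2+D)-Xh[\Phi'].
\end{equation}
We also have
\begin{equation}\label{eX}
e\le C\big(\mathsf N^2+D+\min(|X|,X^2)\big).
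\end{equation}
Where $\mathsf N+|X|\le\frac1{10}$, this follows from \eqref{LSI} and the identity
\[
e=\int F\log\frac F\cM\,dv+\int\Big(\cM\log\frac\cM\mu-\cM+\mu\Big)dv .
\]
Elsewhere it follows from $e\le C(1+\Pi)$. Now integrate \eqref{X} and \eqref{eX}, and use \eqref{goal}, Lemma \ref{lem-comp}(ii) and $\int E^2\le C\int\mathsf N^2$. We obtain $\int_0^1\cH\,dt=o(\eps^2)$. This contradiction proves Proposition \ref{prop-H}.\qed

\section{Estimates on the distribution function}
In this section we prove Propositions \ref{prop-DG} and \ref{prop-top}.

\subsection{Crossing estimates}
Let $a=\alpha(F)$ and $b=\beta(F)$, where $\alpha,\beta\in W^{2,\infty}(0,M)$ are nonnegative and vanish at zero. Write $z_a=\int a\,dv$ and $Z_a=\int z_a\,dx$. Apply \eqref{Bony} with $r=\ell$ and $\chi=\chi_\delta(w)$, insert \eqref{ren}, and integrate by parts in the velocities. For any time interval $I$ we obtain
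\begin{equation}\label{cross}
\begin{aligned}
&\Big|\int_I\iiint(1-\omega_\delta)\,a(x,v)\Big(b(x,v_*)-\int b(y,v_*)\,dy\Big)\Big|\\
&\quad\le\ell^2\int_I\iiiint\frac{a(x,v)b(y,v_*)}{\delta^2+w^2}+\frac C\delta\sup_IZ_aZ_b+C\nu\int_I(Z_b\cE_a+Z_a\cE_b).
\end{aligned}
\end{equation}
The three terms come from the field, the endpoints of $I$, and the collisions. Here
\[
\cE_b=\iint\Big(\frac{Pb}{\delta^3}+\frac{\rho|v-u|b}{\delta^2}+\frac{\rho|F\beta'-\beta|+P|\beta''|F_v^2}\delta\Big)dxdv .
\]

\begin{lem}\label{lem-cross}
Let $C_1=\pi(2+\ell^2)$, and suppose that $0\le b\le1$. Then
\begin{equation}\label{L1}
\Big|\int_I\Big(\int z_az_b\,dx-Z_aZ_b\Big)dt\Big|\le C_1\int_IZ_a\,dt+C_*(1+\nu|I|).
\end{equation}
If in addition $Z_b\le\sigma$ on $I$, with $0<\sigma\le1$, then
\begin{equation}\label{L2}
\int_I\!\int z_az_b\,dxdt\le C_1\sigma^{1/3}\int_IZ_a\,dt+C_*(1+\nu|I|).
\end{equation}
Here and below, $C_*$ may depend on $M,\ell,\alpha,\beta,\sigma$, but not on $\nu$ or $I$.
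\end{lem}
\begin{proof}
We have $a,b\le C_*F$ and $\int|v-u|F\,dv\le(\rho P)^{1/2}$. By \eqref{defD}, $P\int F_v^2dv\le M(D+\rho^2)$. So $\cE_a+\cE_b\le C_*\int(\rho P+\rho^2+D)\,dx$ for $\delta\in\{1,\sigma^{1/3}\}$. By \eqref{rhoP} and the entropy identity, the last two terms of \eqref{cross} are at most $C_*(1+\nu|I|)$.

Each of the two terms containing $\omega_\delta$ is at most $\pi\delta\int_IZ_a$. The field term is at most $\ell^2\int_IZ_a\min(\pi\delta^{-1},\delta^{-2}Z_b)$. Take $\delta=1$ for \eqref{L1} and $\delta=\sigma^{1/3}$ for \eqref{L2}.
\end{proof}

It is essential below that $C_1$ does not depend on $M$.

\subsection{The level set inequality}
Let $k\ge1$, $g=(F-k)_+$, $y=\int g^2dv$ and $Y=\int y\,dx$. By \eqref{ren},
\begin{equation}\label{Y0}
Y'=\nu\iint\big(\rho(2Fg-g^2)-2Pg_v^2\big)dxdv .
\end{equation}
Let $m(t,x)\ge|\{v:F>k\}|$. Then $\int g\,dv\le(my)^{1/2}$, and since $\sup_vg\le\int|g_v|\,dv$,
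\begin{equation}\label{Poinc}
\int g^2dv\le m^2\int g_v^2\,dv .
\end{equation}
Write $y=\zeta^2M^2m$ with $0\le\zeta\le1$. Since $\rho^3\le12M^2P$,
\[
2M\rho(my)^{1/2}-\frac{Py}{m^2}\le2M^2m(\rho\zeta)-\frac{(\rho\zeta)^3}{12m}\le4M^3m^2 .
\]
With the convention that $y/m^2=0$ where $m=0$, we obtain
\begin{equation}\label{Y}
Y'\le\nu\int\Big(4M^3m^2-\frac{Py}{m^2}\Big)dx .
\end{equation}

\subsection{Proof of Proposition \ref{prop-DG}}
Put $k_i=k+1-2^{-i}$ and $k_i'=(k_i+k_{i+1})/2$. Choose $b=\beta(F)$ with
\[
\one_{F>k_i'}\le b\le\one_{F>k_i},\qquad|\beta'|+|\beta''|\le C4^i,
\]
and let $m=z_b$. Fix $I=I_n$ and let $\sigma=\sup_I|\{F>k_i\}|\le1$. We claim that
\begin{equation}\label{gain}
\int_I\!\int m^2dxdt\le C4^i\sigma^{13/12}.
\end{equation}
We may assume that $\sigma>0$. Let $m_0=|\{v:F>k_i\}|$, so that $m\le m_0\le\rho$. Then
\[
\int\rho m_0\,dx\le\Big(\int m_0\,dx\Big)^{1/2}\Big(\int\rho^3dx\Big)^{1/2}\le C\sigma^{1/2}.
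\]
Hence \eqref{Y0} at the level $k_i$ gives $\nu\int_I\iint_{F>k_i}PF_v^2\le C\sigma^{1/2}$. Since $b\le F$, we have $\int|v-u|b\,dv\le(Pm_0)^{1/2}$. By \eqref{rhoP} and Cauchy--Schwarz, it follows that
\[
\nu\int_I\cE_b\,dt\le C4^i\big(\delta^{-3}+\delta^{-2}\sigma^{1/4}+\delta^{-1}\sigma^{1/2}\big).
\]
Take $\delta=\sigma^{-1/4}\ge1$ and $a=b$ in \eqref{cross}. The terms without $\cE_b$ are $O(\sigma^2)$, so
\[
\int_I\iiint\frac{w^2}{\delta^2+w^2}\,b(x,v)b(x,v_*)\le C4^i\sigma^{7/4}.
\]
On $|w|\ge\sigma^{1/12}$ the kernel is at least $\frac12\sigma^{2/3}$. The pairs with $|w|\le\sigma^{1/12}$ contribute at most $2\sigma^{13/12}$ to $\int_I\int m^2$. This proves \eqref{gain}.

Let $s_i=\sup_{[0,T]}|\{F>k_i\}|$. Use \eqref{Y} at the level $k_i'$, where $Y(0)=0$, and sum \eqref{gain} over $n$. Chebyshev's inequality gives $s_{i+1}\le C\Lambda\,16^is_i^{25/24}$. Since $s_0\le1$, the condition $C\Lambda\le16^{-24}$ implies $s_i\le16^{-24i}$ by induction. Therefore $F\le k+1$.\qed

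\subsection{Creation of fast particles}
From now until the end of this section, assume that $\Fin\le A$ and $F\le M$ on $[0,T]$. The constants $\tau_0,c_0,L,\lambda$ and $C_2,C_3,\dots$ depend on $A$ and $\ell$ but \emph{not} on $M$.

Let $\tau_0=\frac12c_1(A+2,\ell)$, and assume that $\nu\le\tau_0$. Apply Proposition \ref{prop-DG} with $k=A$ and with $A+2$ in place of $M$. A continuity argument gives
\begin{equation}\label{layer}
F\le A+1\qquad\text{for }t\le\min(T,\tau_0/\nu).
\end{equation}

The entropy and energy bounds give $\iint F\log_+F\le C_2$. Choose $K=K(A)$ such that $\iint(F-K)_+\le\frac14$. Since $\iint_{|v|>2}F\le\frac14$, the function $\rho_K=\int_{-2}^2\min(F,K)\,dv$ satisfies $\int\rho_K\,dx\ge\frac12$ and $\rho_K\le4K$. Put $\Omega(t)=\{\rho_K\ge\frac14\}$. By \eqref{bath} there is $c_0>0$ such that
\begin{equation}\label{Omega}
|\Omega(t)|\ge c_0,\qquad\text{and}\qquad P\ge c_0,\quad\sup_vF\ge\tfrac1{16}\quad\text{on }\Omega(t).
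\end{equation}

For $L\ge6$ and $\lambda=e^{-L}$, define
\[
\beta_L(F)=\frac1L\log\frac{1+F/\lambda}{1+F},\qquad z=\int\beta_L(F)\,dv,\qquad Z=\int z\,dx .
\]
One checks directly that $0\le\beta_L\le\min(1,F/\lambda)$, $\beta_L'>0$, $-\beta_L''\ge L(\beta_L')^2$ and $\beta_L(\sqrt\lambda)=\frac12$. In particular, by \eqref{bath},
\begin{equation}\label{Pz}
P\ge\lambda z^3/12 .
\end{equation}

\begin{lem}\label{lem-spread}
There is $L=L(A,\ell)$ such that, if $\nu$ is small depending on $A,M,\ell$, then $Z(t)\ge Z_*:=C_1+2$ for $\tau_0/\nu\le t\le T$.
\end{lem}
\begin{proof}
Let $b=\beta_L(F)$. By \eqref{ren},
\[
Z'\ge\nu\Big(L\iint Pb_v^2\,dxdv-\int\rho z\,dx\Big).
\]
We have $(\sup_vb)^3\le z\int b_v^2dv$. On $\Omega(t)$ we have $\sup_vb\ge\frac12$, because $\sqrt\lambda\le\frac1{16}$. By \eqref{Omega} and Cauchy--Schwarz,
\[
\iint Pb_v^2\ge\frac{c_0}8\int_\Omega\frac{dx}z\ge\frac{c_0^3}{8Z}.
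\]
We bound $\int\rho z$ by \eqref{L1} with $a=F$. If $Z\le Z_*+1$ on $I=[t_1,t_2]$, this gives
\[
Z(t_2)-Z(t_1)\ge\nu|I|\Big(\frac{c_0^3L}{8(Z_*+1)}-Z_*-1-C_1\Big)-C_*\nu(1+\nu|I|).
\]
Fix $L$ so that the large bracket is at least $1+(Z_*+2)/\tau_0$, and then require $C_*\nu\le1$. We get
\[
Z(t_2)\ge Z(t_1)+(Z_*+2)\nu|I|/\tau_0-1 .
\]
Suppose that $Z(t_2)<Z_*$ with $t_2\ge\tau_0/\nu$, and take $t_1$ as small as possible. Then either $t_1=0$ or $Z(t_1)=Z_*+1$. In both cases the last inequality gives $Z(t_2)\ge Z_*$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop-top}}
Let $M\ge16A$, $k_i=(2-2^{-i})M/8$ and $k_i'=(k_i+k_{i+1})/2$. Suppose that $|\{F>k_i\}|\le\sigma$ on $[0,T]$, where $0<\sigma\le1$. We claim that, if $\nu$ is small depending on $A,M,\ell,i,\sigma$, then
\begin{equation}\label{step}
|\{F>k_{i+1}\}|\le C_3\,4^iM\sigma^2\qquad\text{on }[0,T].
\end{equation}
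Choose $b=\beta(F)$ with $\one_{F>k_i'}\le b\le\one_{F>k_i}$, and put $m=z_b$. Define $g,y,Y$ at the level $k_i'$. By \eqref{layer}, $Y=0$ for $t\le\tau_0/\nu$.

Let $I=[t_1,t_2]\subset[\tau_0/\nu,T]$ and $s=C_1\sigma^{1/3}$. Write $\mathsf R$ for any error of the form $C_*(1+\nu|I|)$. Apply \eqref{L1} to the pair $(g^2,\beta_L(F))$ and use Lemma \ref{lem-spread}. Apply \eqref{L2} to the pairs $(g^2,b)$ and $(b,b)$. We obtain
\[
\int_I\!\int yz\ge2\int_IY-\mathsf R,\qquad\int_I\!\int ym\le s\int_IY+\mathsf R,\qquad\int_I\!\int m^2\le s\sigma|I|+\mathsf R .
\]
For $m>0$ we have $z\le m/s+s^2z^3/m^2$, as one sees by comparing $z$ with $m/s$. The first two estimates and \eqref{Pz} therefore give
\[
\int_IY\le\frac{12s^2}\lambda\int_I\!\int\frac{Py}{m^2}+\mathsf R .
\]
Inserting this and the third estimate into \eqref{Y}, we find
\[
Y(t_2)-Y(t_1)\le\nu\int_I\Big(4C_1M^3\sigma^{4/3}-\frac{\lambda}{12C_1^2}\sigma^{-2/3}Y\Big)dt+C_*\nu(1+\nu|I|).
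\]
Require $C_*\nu\le M^3\sigma^2$. If $C_4$ is large and $Y\ge C_4M^3\sigma^2$ on $I$, then the right side is at most $M^3\sigma^2$. Considering the last time at which $Y\le C_4M^3\sigma^2$, we conclude that $Y\le(C_4+1)M^3\sigma^2$ on $[0,T]$. Since $k_{i+1}-k_i'=2^{-i}M/32$, this proves \eqref{step}.

The entropy bound gives $|\{F>k_0\}|\le\sigma_0:=8C_2/(M\log(M/8))$. Now fix $M=M(A,\ell)$ so large that $\sigma_0\le1$ and $4C_3M\sigma_0\le1$. By \eqref{step} and induction, $|\{F>k_i\}|\le4^{-i}\sigma_0$ on $[0,T]$ whenever $\nu$ is small depending on $A,\ell,i$. Since $k_i<M/4$, it remains to choose $i$ with $4^{-i}\le\eta$.\qed

\section{Higher order moment estimates}
We prove Proposition \ref{prop-mom} by constructing a supersolution of $\cL$ on $|v|\ge R$, where $R\ge1$. The coefficients of $\cL$ are not yet known to be bounded, so we add correctors that average them along trajectories.

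Let $q(t)=\|J(t)\|_{L^1}$. By \eqref{rhoP}, \eqref{LSI} and Proposition \ref{prop-H},
\begin{equation}\label{q}
\nu^2\int_0^Tq\,dt\le C\nu^2\sum_n\Big(\int_{I_n}\cD\Big)^{1/2}\le C\nu^{3/2}\sum_n\cH(n)^{1/2}\le C .
\end{equation}
Define
\[
\Psi(t,x,v)=\iint S_\ell(x-y)\,v_*^2\chi_\delta(w)\,F(t,y,v_*)\,dydv_* .
\]
As in \eqref{Bony},
\[
\sT\Psi=\int v_*^2(1-\omega_\delta)\,P_{\ne}F(x,v_*)\,dv_*-\iint S_\ell(x-y)\,\pr_{v_*}(v_*^2\chi_\delta)\,G(y,v_*)\,dydv_* .
\]
We have $v_*^2\omega_\delta\le2v^2\omega_\delta+2\delta^2$ and $|\pr_{v_*}(v_*^2\chi_\delta)|\le C_\delta\min(\jap v,\jap{v_*})^2$. Hence, for $|v|\ge1$,
\begin{equation}\label{TPsi}
\sT\Psi\ge\Pi-2\pi M\delta v^2-2\delta^2\rho-C_\delta(1+\nu v^2q).
\end{equation}
Let $K=4k^2$ and
\[
W=|v|^{-k}e^{a(t)+\Xi},\qquad\Xi=\nu\Big(\frac{K\Psi}{v^2}-\frac Ev\Big).
\]
Assume for the moment that
\begin{equation}\label{Xi}
|\Xi|+|v\Xi_v|+|v^2\Xi_{vv}|\le1\qquad\text{for }|v|\ge R .
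\end{equation}
Then $k-1\le-vW_v/W\le k+1$ and $v^2W_{vv}/W\le(k+2)^2$. Since $\sT(-E/v)=1-\rho+j/v$ and $P\le\Pi$,
\[
\frac{\cL W}W\ge a'-\frac{(k+1)\ell}R+\nu\Big(1+(k-3)\rho-(k+2)\frac{|j|}{|v|}-(k+2)^2\frac\Pi{v^2}+K\frac{\sT\Psi}{v^2}\Big).
\]
Since $j^2\le\rho\Pi$, we have $(k+2)|j/v|\le\rho+\frac14(k+2)^2\Pi/v^2$. Also $K\ge\frac54(k+2)^2$, so by \eqref{TPsi} the terms with $\Pi$ have a nonnegative sum. Take $R=R_0/\nu$, with $R_0$ large depending on $k,\delta,M,\ell$. Then the terms with $\rho$ also have a nonnegative sum, and
\[
\cL W/W\ge a'+\nu\big(\tfrac12-2\pi KM\delta-KC_\delta\nu q\big).
\]
So $\cL W\ge0$ if $a'=\nu(2\pi KM\delta-\frac12)_++KC_\delta\nu^2q$. The quotient $F/W$ tends to zero as $|v|\to\infty$, so it obeys the maximum principle on $|v|\ge R$. Using \eqref{q}, we conclude that on any interval $[t_1,t_2]$ where \eqref{Xi} holds,
\begin{equation}\label{Wb}
\|\jap v^kF(t_2)\|_\infty\le C_{k,\delta}\,e^{\nu(t_2-t_1)(2\pi KM\delta-1/2)_+}\big(\|\jap v^kF(t_1)\|_\infty+MR^k\big).
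\end{equation}

Condition \eqref{Xi} holds as soon as $R^{-1}+\sup_{|v|\ge R}\sum_{i\le2}|\pr_v^i\Psi|$ is small depending on $k$ and $\ell$. We arrange this in two ways.

For $\delta\ge1$ we have $|\pr_v^i\Psi|\le C/\delta$. So a large $\delta=\delta(k,\ell)$ works at all times.

For $\delta=(4\pi KM)^{-1}$, write $F=\mu+h$. Lemma \ref{lem-e} gives $|\pr_v^i\Psi|\le C_\delta(\jap v^{-1}+\cH^{1/2})$. By Proposition \ref{prop-H}, this $\delta$ works for $t\ge\tau_k/\nu$ if $\tau_k$ and $R_0$ are large depending on $k,M,\ell$. For this choice the exponential in \eqref{Wb} equals one.

Use the first choice up to time $\tau_k/\nu$ and the second afterwards. This proves Proposition \ref{prop-mom}.\qed

\section{Regularity estimates}
In this section we prove Proposition \ref{prop-reg}.

\subsection{Positivity}
Let $\rho,|j|,P\le K$ and $R\ge1$. Put $R(t)=2Re^{(\ell+3K)(T-t)}$ and $W=R(t)^2-v^2$. On $|v|\le R(t)$,
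\[
\cL W=-2(\ell+3K)R(t)^2-2Ev+\nu\big(2P+2(\rho v-j)v-\rho W\big)\le0 .
\]
Choose $\eps>0$ with $\eps W(0)\le\Fin$. The comparison principle on this bounded region gives $F\ge\eps W$, which proves (a).

\subsection{From small entropy to ellipticity}
For (b), take $t_0=1$ and $\eta=\cK^{-5}$. It suffices to prove that $|h(1)|\le\eta$. Indeed, we then have $\jap v^4|h(1)|\le\cK^{-1}$, so $(\rho,j,\Pi)$ is within $\pi/100$ of $(1,0,1)$ in each component.

Put $\lambda_i=\eta(1-2^{-i-1})$ and $t_i=\frac12(1-2^{-i})$. Let $U_i$ be the measure of $\{(t,x,v):t_i\le t\le1,\ |h|>\lambda_i\}$. Write $X\preceq Y$ for $X\le C^{i+1}\cK^CY$ with $C=C(\ell)$. Where $|h|>\lambda_0$ we have $|v|\le2\cK$ and
\[
\sT h=\nu Ph_{vv}+f_1h_v+f_0,\qquad|f_0|+|f_1|+|\pr_vf_1|\preceq1,
\]
with $f_1=\nu(\rho v-j)-E$ and $f_0=\nu\rho h-\cL\mu$. Let $g=(|h|-\lambda_i)_+$. Start the energy estimate from a time in $[t_i,t_{i+1}]$ at which $\iint g^2\preceq U_i$. With $I=[t_{i+1},1]$, this gives
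\[
\sup_I\iint g^2+\int_I\iint Pg_v^2\preceq U_i .
\]
Let $\lambda'=(\lambda_i+\lambda_{i+1})/2$. Choose $b=\beta(h)$ with $\one_{|h|>\lambda'}\le b\le\one_{|h|>\lambda_i}$ and $|\beta'|+|\beta''|\preceq1$, and put $m=\int b\,dv$. Then $b\preceq g^2$, so $\sup_I\int m\,dx\preceq U_i$. Moreover
\[
\sT b=\nu Pb_{vv}+\pr_v(f_1b)+f_2,\qquad\int_I\iint|f_2|\preceq U_i .
\]
Use \eqref{Bony} with $r=\ell$, $\chi=w$ and $a=b$. The terms with $Pb_{vv}$ drop out because $\chi$ is linear. By \eqref{bath} we obtain $\int_I\int m^4\preceq U_i^2$.

Where $m\le1$, we have $F\ge\frac15$ on a subset of $[-1,1]$ of measure at least one, so $P\ge\frac1{60}$. Let $0<\zeta\le1$. Where $m\le\zeta$, apply \eqref{Poinc} to $(|h|-\lambda')_+$. Elsewhere use $m\le\zeta^{-3}m^4$. This gives
\[
|\{v:|h|>\lambda_{i+1}\}|\preceq\zeta^2P\int g_v^2\,dv+\zeta^{-3}m^4 .
\]
If $0<U_i\le1$, the choice $\zeta=U_i^{1/5}$ yields $U_{i+1}\preceq U_i^{7/5}$. By Lemma \ref{lem-e}, $U_0\le C\cK^{11}\cH(0)$. So $U_i\to0$ if $C_0$ is large, and (b) follows.

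\subsection{Higher derivatives}
We use two interior estimates. Let $Q_r=(-r^2,0]\times(-r^3,r^3)\times(-r,r)$, and let $C^\gamma$ denote the Euclidean H\"older spaces. Suppose that $f$ is smooth and $\sT f=af_{vv}+bf_v+g$ in $Q_1$, where $a=a(t,x)\in[K^{-1},K]$ and $|b|\le1$. This equation is in both divergence and nondivergence form. By the De Giorgi theory of \cite{GIMV}, there are $\alpha,C>0$ depending only on $K$ such that
\begin{equation}\label{DGN}
\|f\|_{C^\alpha(Q_{1/2})}\le C\big(\|f\|_{L^\infty(Q_1)}+\|g\|_{L^\infty(Q_1)}\big).
\end{equation}
If also $[a]_{C^\gamma}+[b]_{C^\gamma}\le1$, the Schauder estimate \cite{IM,HS} gives $\gamma',C>0$ depending only on $K$ and $\gamma$ such that
\begin{equation}\label{Sch}
\|(f_v,f_{vv})\|_{C^{\gamma'}(Q_{1/2})}\le C\big(\|f\|_{L^\infty(Q_1)}+\|g\|_{C^\gamma(Q_1)}\big).
\end{equation}

Let $\cK$ stand for any quantity of the form on the right of \eqref{smooth}. Call $f$ \emph{controlled} if, for all $s<s_0$ and all $p$, the function $\jap v^pf$ is bounded by some $\cK$ on $[t_0-s,t_0]$. Call it \emph{H\"older controlled} if the same holds in a fixed H\"older norm. Near a point $(t_1,x_1,v_1)$, use the variables
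\[
t=t_1+r^2t',\qquad x=x_1+r^2t'v_1+\sqrt\nu\,r^3x',\qquad v=v_1+\sqrt\nu\,rv',
\]
with $r=(\cK\jap{v_1})^{-C}$. The operator $r^2\cL$ then takes the above form with $a=P$, once its zeroth order term is moved to the source. Hence \eqref{DGN} gives:
\begin{itemize}
\item[(i)] if $f$ and $\cL f$ are controlled, then $f$ is H\"older controlled.
\end{itemize}
This applies to $F$, so $\rho,j,P,E$ have H\"older norms at most $\cK$. Now \eqref{Sch} gives:
\begin{itemize}
\item[(ii)] if $f$ and $\cL f$ are H\"older controlled, then so are $f_v$ and $f_{vv}$.
\end{itemize}

Let $F^{(n)}=\pr_x^nF$ with $n\ge1$. Assume that $\pr_v^bF^{(i)}$ is H\"older controlled for $i<n$ and $b\le2$. We have
\begin{equation}\label{comm}
\cL F^{(n)}=\sum_{i=1}^n\binom ni\pr_v\Big(\nu\,\pr_x^iP\,\pr_vF^{(n-i)}+\pr_x^i\big(\nu(\rho v-j)-E\big)F^{(n-i)}\Big).
\end{equation}
Put $\mathsf n(s)=\sup_{[t_0-s,t_0]}\|\jap v^4F^{(n)}\|_\infty$, which is finite because $F$ is smooth. Fix $s_1<s_0$ and let $s<s'\le s_1$. The right side of \eqref{comm} is at most $\cK(1+\mathsf n(s'))$ on $[t_0-s',t_0]$. Apply \eqref{DGN}, with $r^2\le s'-s$. On $[t_0-s,t_0]$ it gives
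\[
[F^{(n)}(t,\cdot,v)]_{C^\alpha_x}\le\cK\jap v^C(s'-s)^{-C}(1+\mathsf n(s')).
\]
Now use the interpolation inequality
\[
\|F^{(n)}\|_{L^\infty_x}\le C\|F^{(n-1)}\|_{L^\infty_x}^{\alpha/(1+\alpha)}[F^{(n)}]_{C^\alpha_x}^{1/(1+\alpha)}
\]
and the decay of $F^{(n-1)}$ in $v$. By Young's inequality, $\mathsf n(s)\le\frac12\mathsf n(s')+\cK(s'-s)^{-C}$. The usual iteration over $s$ gives $\mathsf n(s)\le\cK$ for $s<s_1$. The same interpolation inequality then shows that $F^{(n)}$ is controlled. By (i), \eqref{comm} and (ii), $\pr_v^bF^{(n)}$ is H\"older controlled for $b\le2$. This closes the induction on $n$.

Finally,
\[
\cL\pr_v^bF^{(n)}=\pr_v^b\cL F^{(n)}-b\,\pr_v^{b-1}F^{(n+1)}+b\nu\rho\,\pr_v^bF^{(n)} .
\]
By induction on $b$, and for each $b$ on $n$, (ii) shows that every $\pr_v^{b+2}F^{(n)}$ is H\"older controlled. This proves (c).\qed

\appendix
\section{Local well-posedness}
\begin{lem}\label{lem-loc}
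For every positive $\Fin\in\cS$ satisfying \eqref{norm}, there is a unique solution on some interval $[0,T]$ with $T>0$.
\end{lem}
\begin{proof}
This is the standard energy method. As in \cite{B}, the weights decrease with the number of derivatives. Constants here may depend on $\nu$. For $N\ge3$ put
\[
\|f\|_{X_N}^2=\sum_{a+b\le N}\|\jap v^{2N-a-b}\pr_x^a\pr_v^bf\|_{L^2}^2 .
\]
Given smooth coefficients $\mathsf c=(\rho,j,P,E)$ with $P\ge p_0>0$, the linear problem $\cL f=0$, $f(0)=\Fin$, has a nonnegative solution in $\cS$ with constant mass.

Differentiate the equation. The commutators with $\mathsf c$ have the divergence form shown in \eqref{comm}. We integrate them by parts once and absorb the resulting velocity derivative in the dissipation. Each derivative that falls on $\mathsf c$ frees one power of $\jap v$, which pays for the factor $v$ in $\rho v$. Using $H^1(\T)\subset L^\infty(\T)$, we get for $N\ge4$
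\[
\frac d{dt}\|f\|_{X_N}^2\le C_{N,p_0}\Big((1+\|\mathsf c\|_{H^{N-1}}^2)\|f\|_{X_N}^2+\|\mathsf c\|_{H^N}^2\|f\|_{X_{N-1}}^2\Big).
\]

Iterate, taking $\mathsf c$ from the previous iterate. The case $N=4$ bounds all iterates in $X_4$ on a common short interval. On that interval the time derivatives of the moments are bounded, so $\rho$ and $P$ stay above half of their initial minima. For $N>4$ the inequality is linear in the squared $X_N$ norms of two successive iterates. So all the norms are bounded on the same interval, by induction on $N$.

The difference of two iterates solves the linear equation with a source $\pr_vg$. Here $\|\jap v^3g\|_{L^2}$ is bounded by the $L^2$ norm of the difference of the coefficients. This gives a contraction in the norm $\sup_t\|\jap v^3\cdot\|_{L^2}$ for short times, and it also gives uniqueness. The limit is positive by the barrier used for Proposition \ref{prop-reg}(a).
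\end{proof}

\end{document}
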